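# Asymmetric coloring games on posets: the two conjectures of Krawczyk and Walczak

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

All posets are finite, and $a,b$ are positive integers. Incomparable points are called *neighbors* and must receive different colors.

In the *$(a,b)$-coloring game*, Alice and Bob alternately color $a$ and $b$ points from a fixed set of colors. Alice wins if all points get colored. In the *$(a,b)$-Grundy game*, the players only choose points. Each chosen point receives the least positive integer absent from its neighbors (first-fit), and Alice tries to minimize the number of colors. Let $\chi_g(a,b,w)$ and $\Gamma_g(a,b,w)$ be the suprema, over posets of width $w$, of the number of colors Alice needs in these games. For $a\ge 2b$ put
$$q=\lfloor a/2b\rfloor,\qquad \lambda=1+1/q .$$

The best previous results I know of are due to Krawczyk and Walczak [5]. For $w\ge2$ they showed:

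- $\chi_g(a,b,w)=\infty$ if $a<2b$, and $\chi_g(a,b,w)\ge\lambda^{w-1}$ if $a\ge 2b$;
- $\chi_g(2,1,w)\le w2^{w-1}$;
- $\Gamma_g(a,b,w)=\infty$ if $a<b$.

They conjectured that $\chi_g(a,b,w)$ is finite if and only if $a\ge2b$ (Conjecture 1), and that $\Gamma_g(a,b,w)$ is finite if and only if $a\ge b$ (Conjecture 2). We prove the first conjecture with the optimal exponential rate, remove the factor $w$ from their upper bound, and disprove the second conjecture.

**Theorem 1.** Let $a\ge 2b$ and $w\ge2$.

1. $\lambda^{w-1}\le\chi_g(a,b,w)\le O_{a,b}(w^3\lambda^w)$.
2. If $b=1$, then $\chi_g(a,1,w)=\Theta_a(\lambda^w)$. In particular, $\chi_g(2,1,w)\le 7000\cdot 2^w$.

**Theorem 2.** There are absolute constants $b_0,w_0$ such that $\Gamma_g(a,b,w)=\infty$ whenever $b\ge b_0$, $w\ge w_0$ and $a<2b$.

The lower bounds in Theorem 1 are those of [5]. Apart from these we use only Dilworth's theorem. We do not decide whether the factor $w^3$ can be removed for $b\ge2$. The Grundy game remains open for $a\ge 2b$, and for $a\ge b$ with $b$ small, including $(1,1)$.

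Several ideas come from [5]: a separate palette for each chain, protecting a color at both ends of an interval, the induction in Lemma 6, and playing on many copies as in Lemma 9. Other borrowed ideas are credited where they occur.

## 2. A chain partition with few deep chains

Let $P$ have width $w$, and let $C$ be a chain in $P$. For $y\in P$, the points of $C$ incomparable to $y$ form an interval $I_C(y)$ of $C$. For nonempty intervals, write $I\Subset J$ if $\min J<\min I$ and $\max I<\max J$. The *depth* $d(C)$ is the largest length $d$ of a nest
$$\emptyset\ne I_C(y_1)\Subset\dots\Subset I_C(y_d).$$

If $y<y'$, each end of $I_C(y)$ is at most the corresponding end of $I_C(y')$. So the points $y_i$ of a nest form an antichain together with any point of $I_C(y_1)$, and $d(C)\le w-1$. Note also that $I_C(y)\Subset J$ implies $\min J<y<\max J$.

**Proposition 3.** $P$ has a partition $\mathcal C$ into chains such that, for every $\lambda>1$,
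$$\sum_{C\in\mathcal C}\lambda^{d(C)}\le 2400\,\lambda^{w+1}/\ln\lambda .$$

Fix a partition of $P$ into $w$ chains, called *lanes*. For $u\le v$, let $\mu(u,v)$ be the number of lanes meeting $[u,v]=\{p\in P:u\le p\le v\}$. A lane *bypasses* $[u,v]$ if it contains a point incomparable to both $u$ and $v$, and hence to all of $[u,v]$. Let $\nu(u,v)$ be the number of lanes that do not bypass $[u,v]$. Then $\mu\le\nu$.

Given $Q\subseteq P$ and $s>0$, call $x\in Q$ *$h$-central* if it has a *witness* $u_{-3}\le\dots\le u_3$ in $Q$ with
$$u_0=x,\qquad \mu(u_i,u_{i+1})\ge h\ \text{ for all } i,\qquad \nu(u_{-3},u_3)\le h+s .$$

**Lemma 4.** Let $0<h\le w-s$. A chain $C\subseteq Q$ with no $h$-central point splits into seven chains of depth less than $w-s+1$.

*Proof.* Cut $C$ into segments by repeatedly removing the shortest initial interval $Z$ with $\mu(\min Z,\max Z)\ge h$. Any remainder is the last segment. Group the segments by their index modulo 7.

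Consider a nest $y_1,\dots,y_d$ for one of the resulting chains $C'$. Let $y_1,\dots,y_j$ be the points whose intervals lie in a single segment.

Suppose $j\ge2$, and let $u\le v$ be the ends of $I_{C'}(y_{j-1})$. Then $[u,v]$ contains an antichain of size $j-1$, consisting of $y_1,\dots,y_{j-2}$ and a point of $I_{C'}(y_1)$. As $v$ is not last in its segment, $\mu(u,v)<h$. Hence $j<h+1$, which also holds when $j\le1$.

Suppose $j<d$. Then $y_{j+1},\dots,y_d$ are all incomparable to six consecutive full segments of $C$. The minima of these segments and the maximum of the sixth form a sequence $u_{-3},\dots,u_3$ with $\mu(u_i,u_{i+1})\ge h$. Since $u_0$ is not $h$-central, fewer than $w-h-s$ lanes bypass $[u_{-3},u_3]$. Hence $d-j\le w-h-s$, which also holds when $j=d$. Add the two bounds. ∎

*Proof of Proposition 3.* Put $H_j=0.9^jw/1.1$. We construct $P=Q_0\supseteq Q_1\supseteq\cdots$ so that $Q_j$ has width at most $1.1H_j$ and, for $j\ge1$:

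$(*)$ If $u\le v$ and $p$ lie in $Q_j$, and $p$ is incomparable to $u$ and $v$, then $\mu(u,v)<H_j$.

Given $Q=Q_j$, put $H=H_j$ and $s=H/10$. Let $Q_{j+1}$ consist of the points of $Q$ that are $h$-central for all three values $h=0.6H,\ 0.75H,\ H$.

Let $z\in Q_{j+1}$ have $0.75H$-witness $(u_i)$. We claim that *every $x\in Q_{j+1}$ incomparable to $z$ lies in $[u_{-3},u_3]$.* This interval meets at most $0.85H<H_{j+1}$ lanes, so the claim gives both required properties of $Q_{j+1}$.

Let $(v_i)$ be a $0.6H$-witness of $x$. We first show that $[u_{-3},u_3]\cup[v_{-3},v_3]$ meets at most $1.1H$ lanes. This is trivial for $j=0$. Otherwise let $(t_i)$ be an $H$-witness of $z$. By $(*)$, for every $p\in Q$ and every $i$ we have $p\le t_{i+1}$ or $p\ge t_i$. Hence $x,z\in[t_{-1},t_1]$.

If $v_3\ge t_2$, then $[t_1,t_2]\subseteq[v_0,v_3]$, contradicting $\mu(v_0,v_3)<H$. So $v_3\le t_3$. In the same way $u_3\le t_3$ and $u_{-3},v_{-3}\ge t_{-3}$. Both intervals thus lie in $[t_{-3},t_3]$, which meets at most $1.1H$ lanes.

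Since $0.6H+0.75H>1.1H$, each $[u_i,u_{i+1}]$ shares a lane with each $[v_l,v_{l+1}]$. Therefore
$$u_i\le v_{l+1}\quad\text{or}\quad v_l\le u_{i+1}.\tag{1}$$
As $u_0\not\le v_0$, we get $v_{-1}\le u_1$.

Next, $\mu(u_1,u_2)>0.7H\ge\nu(v_{-3},v_3)$. So some $p\in[u_1,u_2]$ shares a lane with a point $y$ incomparable to all $v_l$. Since $p\ge v_{-1}$, we must have $y<p\le u_2$. Hence $u_2\not\le v_1$, and (1) gives $x=v_0\le u_3$. Symmetrically $x\ge u_{-3}$. This proves the claim.

The sets $Q_j$ are eventually empty. Split $Q_j\setminus Q_{j+1}$ into at most $1.1H_j$ chains. Split each of these into three according to a value of $h$ for which centrality fails, and apply Lemma 4. This gives at most $24H_j$ chains of depth less than $w+1-H_j/10$. Finally, since $H_j=10(H_j-H_{j+1})$,
$$\sum_jH_j\lambda^{-H_j/10}\le10\int_0^\infty\lambda^{-x/10}\,dx=100/\ln\lambda .\qquad∎$$

## 3. The pin game

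Fix $b$ and $q$. A *height function* $h$ on a chain assigns positive integers to its nonempty intervals, is monotone under inclusion, and equals 1 on singletons.

The *pin game of depth $d$* is played on a chain with a height function. Initially every color is *alive* at every point. In each round Bob makes $j\le b$ *attacks*, and then Alice places at most $2qj$ *pins*. A pin has a color and a type, left or right. It is placed at a point where its color is alive. A point may carry many pins.

An attack $(\gamma,J)$ kills the color $\gamma$ on the interval $J$. It is legal if:

- $\gamma$ is alive throughout $J$, no pin of color $\gamma$ lies in $J$, and $h(J)\le d$;
- $h(J)<h(R)$ whenever $J\Subset R$ and $\gamma$ has a left pin at $\min R$ and a right pin at $\max R$.

Alice wins if no point ever loses all its colors. Let $f(d)$ be the least number of colors with which she wins for all chains and height functions.

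**Lemma 5.** If $a\ge2qb$ and $\mathcal C$ is a chain partition of $P$, then Alice wins the $(a,b)$-coloring game on $P$ with $\sum_{C\in\mathcal C}f(d(C))$ colors.

*Proof.* Give each $C$ its own palette of $f(d(C))$ colors, and simulate a pin game of depth $d(C)$ on it. Define $h(J)$ as one plus the largest length $t$ of a nest $I_C(y_1)\Subset\dots\Subset I_C(y_t)\Subset J$. Alice uses the palette of $C$ only on $C$. She maintains that a color alive at an uncolored point is a legal color for that point.

She realizes a left pin of color $\gamma$ at $x$ by giving color $\gamma$ to the least uncolored point $z\ge x$ of $C$ at which $\gamma$ is alive, if there is one. Right pins are treated symmetrically.

Suppose Bob gives $y\notin C$ a color $\gamma$ from the palette of $C$. Let $S$ be the set of uncolored points of $I_C(y)$ at which $\gamma$ is alive. If $S$ is empty, Alice ignores the move. Otherwise let $J_0$ be the smallest interval containing $S$. We show below that $(\gamma,J_0)$ is a legal attack. Alice records a legal attack $(\gamma,J)$ with $J\supseteq J_0$ inclusion-maximal.

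The interval $I_C(y)$ contains no point of color $\gamma$. So a left $\gamma$-pin at or below $\max S$ lies strictly below $I_C(y)$, and symmetrically for right pins. Hence $J_0$ has no $\gamma$-pin, and every $R$ as in the second rule satisfies $I_C(y)\Subset R$. This gives $h(J_0)\le h(I_C(y))<h(R)$. Also $h(J_0)\le d(C)$.

Finally, suppose an earlier attack on $\gamma$ met $J_0$, and take the first such attack. Its interval lies strictly inside $J_0$, because $\gamma$ is still alive at both ends of $J_0$. But $(\gamma,J_0)$ was legal at that time, contradicting maximality. So $\gamma$ is alive throughout $J_0$.

Each turn of Bob creates at most $b$ attacks in total, so Alice can realize all her pins. She makes her remaining moves arbitrarily, using live colors. Every uncolored point always has a legal color. ∎

**Lemma 6.** If $b=1$, then $f(d)\le q\lambda^d$.

*Proof.* Clearly $f(0)=1$. It suffices to show $f(d)\le f(d-1)+\lceil f(d-1)/q\rceil$, since then $f(d)+q-1\le\lambda(f(d-1)+q-1)$.

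Divide $f(d-1)$ *main* colors into $\lceil f(d-1)/q\rceil$ groups of size at most $q$, and add one *spare* color to each group. For each group Alice maintains disjoint intervals of height at most $d$, called *zones*. Outside the zones, all colors of the group are alive. In each zone, one color of the group is dead throughout, and each of the others has a left pin at the first point and a right pin at the last.

A main color is *represented* by the spare color in the zones where it is the dead color, and by itself elsewhere. Alice simulates a game of depth $d-1$ with the main colors, keeping two invariants. A simulated color is alive exactly where its representative is. Every simulated pin is also a real pin of the representative.

An attack $(\gamma,J)$ either avoids all zones of its group or lies strictly inside one.

In the first case $J$ becomes a new zone, and Alice pins the other colors of the group at both ends. The invariants persist because $J$ contains no $\gamma$-pin.

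In the second case, let $Z$ be the zone and let $i$ be the main color that $\gamma$ represents on $Z$. Then $h(J)<h(Z)\le d$, and $J$ contains no simulated $i$-pin. If $R\Supset J$ is bounded by simulated left and right $i$-pins, then $R\cap Z$ is bounded by real left and right $\gamma$-pins, so $h(J)<h(R)$. Thus $(i,J)$ is a legal simulated attack. Alice copies the simulated reply, using representatives. ∎

Proposition 3 and Lemmas 5 and 6 prove Theorem 1(2). For $q=1$ the constant is $4800/\ln2<7000$.

## 4. Several attacks per round

For $b\ge2$, Bob can attack several colors of a group before Alice replies. We therefore choose the colors to protect adaptively. The adaptive dyadic subdivision in the next lemma resembles the q-digest [6].

**Lemma 7.** Consider fewer than $2^L$ intervals of a chain, called *pieces*, and let $K\ge L^3$. An adversary may at any time delete a piece or shorten it from the right. In each round he issues at most $b$ *requests*, each a subinterval of some piece as it was at the start of that round. Alice serves the requests in order. For each she selects at most $q$ existing pieces, which are then deleted.

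A request containing $x$ *fails at $x$* if fewer than $q$ selected pieces contain $x$. Alice can ensure that, for every $x$, at most $8b\sqrt{KL^3}$ of the first $K$ requests containing $x$ fail at $x$.

*Proof.* Number the original pieces $1,2,\dots$ in order of their left ends. Let $\rho(x)$ be the number of them with left end at most $x$. A *block* is a dyadic subinterval of $\{0,\dots,2^L-1\}$. Put $\theta=\lceil\sqrt{K/L}\,\rceil$.

Given a request, let $r$ be its last point. Let $\ell$ be its first point that lies in fewer than $K$ earlier requests; if there is none, ignore the request. Let $D$ be the smallest block containing $\rho(\ell)$ and $\rho(r)$. We give the request a *label* $(D,B)$. If $D$ is a singleton, then $B=D$. Otherwise $B$ is the largest block with $\rho(\ell)\in B\subsetneq D$ such that either $B$ is a singleton or $(D,B)$ has been used fewer than $\theta$ times.

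Put $p=\max B$. Among the existing pieces numbered at most $p$, Alice selects the $q$ with the largest right ends, or all of them if there are fewer.

Fix $x$ and consider failures among the first $K$ requests containing $x$. For these, $\ell\le x\le r$. If $\rho(x)<p$, then $B$ and $D$ are non-singleton blocks containing $\rho(x)$. There are at most $\theta L^2$ such failures.

After a failure with $\rho(x)\ge p$, no piece numbered at most $p$ contains $x$. So every request containing $x$ in a later round has $\rho(\ell)>p$. Fix one of the $L+1$ blocks $D\ni\rho(x)$. From each round containing a failure of this kind with this $D$, take one. Denote their data by $\ell_j,B_j,p_j$ for $1\le j\le m$. Then
$$p_j<\rho(\ell_{j+1})\le p_{j+1}.$$

If $D$ is a singleton, then $m\le1$. Otherwise all $B_j$ lie in the lower half of $D$. For $j<m$, let $A_j$ be the smallest block containing $p_j$ and $p_j+1$. These blocks are distinct, and $B_j\subsetneq A_j\subsetneq D$. So each label $(D,A_j)$ had already been used $\theta$ times.

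At most $L$ of the $A_j$ contain $\rho(\ell_m)$, and the others lie below it. For the latter, every request labeled $(D,A_j)$ contains $\ell_m$, because its value $\rho(r)$ is in the upper half of $D$. Hence $(m-1-L)\theta<K$.

The number of failures is therefore at most
$$\theta L^2+b(L+1)(L+1+K/\theta)\le8b\sqrt{KL^3}.\qquad∎$$

**Lemma 8.** For all $b$ and $q$, we have $f(d)=O_{b,q}((d+1)^3\lambda^d)$.

*Proof.* Define
$$N_0=(100b)^2L^3,\qquad K_t=\big\lceil N_{t-1}/q+\sqrt{N_0N_{t-1}}\,\big\rceil,\qquad N_t=N_{t-1}+K_t .$$
Then $L^3\le K_t\le2N_{t-1}$ and $\lambda\le N_t/N_{t-1}\le\lambda+2\lambda^{-(t-1)/2}$. So $N_d=O_{b,q}(L^3\lambda^d)$, and we can choose $L=O_{b,q}(d+1)$ with $N_d<2^L$. Alice uses $N_d$ colors. She runs a separate procedure for each height $t\in\{1,\dots,d\}$.

**The procedure for height $t$.** Cut the chain greedily, from the left, into maximal intervals of height at most $t$, called *cells*. An interval of height at most $t$ meets at most two cells. An interval of larger height meets at least two. A *window* is a cell or a union of two consecutive cells.

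Each color $\gamma$ has a *free set* $F(\gamma)$, initially the whole chain. Its *piece* in a window $W$ is $F(\gamma)\cap W$. In a one-cell window, the piece exists while it is nonempty. In a two-cell window, it exists while it contains both points adjacent to the boundary between the cells.

An attack $(\gamma,J)$ is processed as follows.

- If $h(J)>t$, remove $J$ from $F(\gamma)$.
- If $h(J)=t$ and $J\cap F(\gamma)\ne\emptyset$, let $W$ be the union of the cells meeting $J\cap F(\gamma)$. Put $R=W$ if $W$ is one cell, and $R=J$ otherwise. Issue the request $R\cap F(\gamma)$ to $W$, and remove $R$ from $F(\gamma)$.
- Otherwise do nothing.

After Bob's turn, Alice serves each request by selecting at most $q$ pieces in its window, by a rule given below. For each selected color $\gamma'$, she removes $R$ from $F(\gamma')$. She also places a left pin at the first point of $R$ where $\gamma'$ is alive and a right pin at the last, if such points exist. Since $h(R)\le t$:

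$(**)$ No later attack on $\gamma'$ of height at least $t$ meets $R$.

**Each end of a piece moves at most once.** Fix a color and a boundary between cells. At most one interval crossing this boundary is ever removed from the free set. Indeed, after the first such removal, the color has no piece in the corresponding two-cell window. No later attack on it of height at least $t$ crosses the boundary either, because the color is dead there or by $(**)$.

Every removed interval crosses a boundary or is a whole cell. It follows that pieces are intervals, and that each end of an existing piece moves at most once. It also follows that every request is a subinterval of the attacked color's piece in $W$.

**Selecting pieces.** In each window, Alice selects $q$ pieces equal to the whole window for as long as she can. The first time this is impossible, she selects all remaining such pieces. She then ignores the other requests to this window in that round.

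From then on, every piece has an end that has moved and will not move again. She divides the pieces into two classes: those whose left end has moved, and the rest. She serves each later request within the class of the attacked color, by Lemma 7 or its mirror image, with $K=K_t$.

A point $x$ lies in at most three windows. So among the first $K_t$ requests of this procedure that contain $x$, the number failing at $x$ is at most
$$3\big(b+16b\sqrt{K_tL^3}\big)\le51b\sqrt{2N_{t-1}L^3}<\sqrt{N_0N_{t-1}} .$$

**Alice wins.** Suppose all $N_d$ colors die at $x$. Since $N_d>\sum_{t\le d}K_t$, there is a least $t$ such that at least $K_t$ colors are killed at $x$ by attacks of height $t$.

For each such color, $x$ leaves the free set of procedure $t$. It cannot leave through a higher attack, nor, by $(**)$, through Alice's selection. So it leaves through a request containing $x$. Thus at least $K_t$ requests contain $x$, and more than $N_{t-1}/q$ of them do not fail at $x$.

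Hence more than $N_{t-1}$ distinct colors are selected with $x\in R$ while $x$ is in their free set. None of these had been killed at $x$ by an attack of height at least $t$, and by $(**)$ none is later. So all of them are killed at $x$ by attacks of smaller height. By the minimality of $t$, there are at most $\sum_{i<t}K_i<N_{t-1}$ such colors, a contradiction. ∎

Proposition 3 and Lemmas 5 and 8 prove Theorem 1(1).

## 5. The Grundy game

We start from a version of Kierstead's width-2 poset, on which first-fit can use arbitrarily many colors [4]. We replace its points by gadgets of constant width. Bob first saturates the gadgets using boundedly many colors. After that, he alone controls which gadget receives a new color.

Notation in this section is independent of Sections 2–4, and constants in $O(\cdot)$ are absolute.

### 5.1 Bursts

The *burst game* uses first-fit, and Bob starts. On each turn he has two options. He may color one point, after which Alice colors at most one. Or he may color $j$ points, where $2\le j\le b_0$, after which Alice colors fewer than $4j$. The second option is a *burst*.

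Write $X\oplus Y$ for the poset with $X$ entirely below $Y$.

**Lemma 9.** Let $b\ge b_0$ and $a<2b$. If Bob can force $N$ colors in the burst game on $P$, then he can force $N$ colors in the $(a,b)$-Grundy game on $P\oplus\dots\oplus P$ with enough summands.

*Proof.* Call a copy *good* if its play so far follows Bob's burst strategy, with Bob to move. Among $M$ good copies, at least $M/b_0$ require the same number $j$ of moves next.

For $R=\lfloor M/(3bb_0)\rfloor$ rounds, Bob makes this turn in $\lfloor b/j\rfloor$ of those copies, choosing ones not yet touched during these rounds. He wastes any leftover moves in other copies, which he discards. This is possible because each round touches fewer than $3b$ copies.

Alice makes at most $(2b-1)R$ moves meanwhile. If $j=1$, at least $bR-(2b-1)R/2=R/2$ of the advanced copies remain good. If $j>1$, at least $bR/(2j)-(2b-1)R/(4j)=R/(4j)$ do. Bob repeats this at most $|P|$ times. ∎

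### 5.2 The poset

A *module* is a set whose points all have the same neighbors outside it. Let $n(M)$ be the current number of colors on a module $M$.

Colors on $M$ never occur on its outside neighbors, and a new color on $M$ is the least color absent from $M$ and those neighbors. So first-fit restricted to $M$ is first-fit on $M$ alone, up to an increasing renaming of colors (compare [1]). When discussing a single module, we use the renamed colors $1,\dots,n(M)$.

Let $K_j$ be an antichain of size $j$. Let $X\vee Y$ be the union of mutually incomparable copies of $X$ and $Y$, and let $jX=X\vee\dots\vee X$ with $j$ terms.

Let $W(X,Y)$ consist of copies $X_1,X_2$ of $X$ and $Y_1,Y_2$ of $Y$, with $X_1<X_2$, $X_1<Y_2$ and $Y_1<X_2$. The neighboring parts form the path $X_1-Y_1-Y_2-X_2$. The *overlap* is the number of colors common to $X_1$ and $X_2$. The following hold in $W(X,Y)$, and also with the indices exchanged.

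- **(W1)** Every color on $X_1$ is at most $n(X_1)+n(Y_1)$.
- **(W2)** When $Y_1$ receives color $\gamma$, all of $1,\dots,\gamma$ occur on $X_1\cup Y_1\cup Y_2$.
- **(W3)** If a color $\beta$ on $Y_2$ is missing from $X_1$, then all colors on $X_1$ are less than $\beta$. Hence they all occur on $X_2\cup Y_2$.

For (W3), note that $\beta$ never occurs on $Y_1$, so it has always been available on $X_1$.

Fix a sufficiently large absolute constant $k$, and put
$$r=k^4,\qquad x=r+40k+2,\qquad y=2k+2,\qquad b_0=300k .$$
Define
$$T_j=W(K_j,K_1),\qquad S_j=K_{j+1}\oplus T_j\oplus\dots\oplus T_j,$$
$$\Lambda=W(K_r\vee S_{40k},\,S_{2k}),\qquad B=K_{x+y}\oplus\Lambda\oplus\dots\oplus\Lambda .$$
We call $S_j$ a *switch* and $\Lambda$ a *lock*. The points of the first summand of $B$ are *plain*. The length of Bob's strategy will be bounded independently of the number of summands. We take that number so large that untouched summands always exist.

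Let $m$ be least with $(22/21)^m>10^9(x+y)$. Then $m=O(\log k)$, so $2m\le k-1$. Put $g=1+\sum_{i<m}42^i$ and
$$A_0=gB,\qquad A_{i+1}=W(20A_i,A_i),\qquad c_i=21^ig(x+y),\qquad c=c_m .$$
A *gadget* is a copy of $A_m$. Its *nodes* are the $g-1$ copies of $A_1,\dots,A_m$ in its construction. By induction, $A_i$ contains an antichain of $c_i$ plain points.

Let $N$ be any multiple of 203. Order pairs of integers by setting $(i,p)<(i',p')$ when
$$i'=i,\ p<p';\qquad\text{or}\qquad i'=i+1,\ p\le p';\qquad\text{or}\qquad i'\ge i+2 .$$
This order has width 2. Place a gadget at each $(i,p)\in\{1,\dots,N\}^2$, and call $i$ its *layer*.

Divide the layers into *segments* of 203 consecutive layers. In the middle layer $i$ of each segment, place copies of $K_z$, where $z=10^7c$, at $(i,0)$ and $(i,N+1)$. These two *barriers* are incomparable to all of layer $i-1$ and all of layer $i+1$, respectively.

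The resulting poset $P_N$ has width at most an absolute constant $w_0$. We show that Bob forces at least $N$ colors in the burst game on $P_N$. Theorem 2 then follows from Lemma 9, after adding a summand $K_w$ to make the width exactly $w$.

### 5.3 Switches and locks

We always have $n(S_j)\le j+2$, since no point of $S_j$ has more than $j+1$ neighbors in it. To *fire* $S_j$, Bob colors an untouched copy of $T_j$ in the order $X_1,X_2,Y_1,Y_2$. This takes $2j+2$ moves and makes $n(S_j)=j+2$. In a lock, therefore, $n(X_i)\le x$ and $n(Y_i)\le y$.

We define two kinds of *units*, each with some *guards*.

- A copy of $T_j$ is a unit, and its guard is the point $Y_1$.
- The union of the two copies of $K_r$ in a lock is a unit, called its *clock*. Its guards are the $4k+2$ points of the first summands of the lock's $Y_1$ and $Y_2$.

If the guard of $T_j$ is colored when fewer than $j$ other points of $T_j$ are colored, then $n(T_j)\le j+1$ forever. Indeed, the guard's color is at most $j$, and if $X_2$ is filled before $Y_2$ is colored, it carries exactly $1,\dots,j$.

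**Lemma 10.** Suppose that in a lock, all guards of the clock are colored before the clock has $r/2$ colored points.

1. Always $n(\Lambda)\le x+y+1$. Moreover, $n(\Lambda)\le x+y$ unless some $Y_i$ receives a new color when $n(X_i)=x$.
2. Suppose the clock is fully colored and $n(Y_1)=n(Y_2)=y-1$. Then firing the switches of $X_1,X_2,Y_1,Y_2$, in this order, makes $n(\Lambda)=x+y+1$.

*Proof.* Until all guards are colored, the lock has at most $r/2+O(k)\le x-y$ colors. So guard colors are at most $x-y$. Colors on $X_i$ are at most $x+y$ by (W1).

Suppose $Y_1$ later receives a new color $\gamma$. If a guard color of $Y_2$ is missing from $X_1$, then $n(X_1)<x-y$ by (W3), and $\gamma\le x+y$ by (W2). Otherwise at most one color of $Y_2$ is missing from $X_1$, so $\gamma\le n(X_1)+y+1$. The same holds for $Y_2$, which proves (1).

In (2), after the first two firings each $X_i\cup Y_i$ carries exactly $1,\dots,x+y-1$, by (W1). Then $Y_1$ receives $x+y$ and $Y_2$ receives $x+y+1$. ∎

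Throughout the game Bob follows the **reflex rule**. He counts Alice's moves in each unit, excluding her replies to bursts. Whenever the count reaches a multiple of $k$ and the unit has an uncolored guard, he immediately colors one.

All his other turns are *free*. A move of Alice that triggers no reflex is a *tick*. In each unit, the number of reflexes is at most $1/(k-1)$ times the number of ticks.

### 5.4 First stage: saturation

**Lemma 11.** Without bursts, Bob can reach a position in which:

- all barriers and plain points are colored;
- every copy of $B$ has $x+y$ colors, and every copy of $A_i$ has $c_i$ colors;
- no color in $P_N$ exceeds $10^9c$.

*Proof.* The reflex rule keeps $n(S_j)\le j+1$ and ensures the hypothesis of Lemma 10. So $n(B)\le x+y$ throughout this stage.

In each node $A_{i+1}$, fix an antichain of $c_i$ plain points in each of $Y_1,Y_2$. The node is *finished* when both antichains are colored. Its *load* is the number of increases of its overlap caused by ticks and free moves, plus $1/m$ times the number of ticks in it. The second term pays for reflexes and the moves triggering them, since $2m\le k-1$. So the overlap never exceeds the load.

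The *deficit* of a node is its load minus five times the number of times it has been served. To *serve* a gadget, Bob takes an unfinished node of largest deficit in it and colors a point of that node's fixed antichains. This is the usual greedy rule for cup games (see [2]).

On a free turn, Bob applies the first applicable rule:

1. After the 2nd, 4th, 6th, … tick in a gadget with an unfinished node, serve that gadget.
2. After the 1st, 3rd, 5th, … tick in a gadget, color a barrier point of its segment, if one remains.
3. Color any barrier point. If none remains, serve any gadget with an unfinished node. If none remains, color a plain point.

The stage ends at the first free turn on which no rule applies.

**The number of colors on $A_i$.** A move increases the overlap of at most one node. Indeed, if it does so at some node, its color was already present on that node, so it is not new on any part containing that node.

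A tick lies in $m$ nodes. So a tick adds at most 2 to the total load of its gadget, and a service move adds at most 1. At most 5 is therefore added from one service of a gadget to the next.

Consider the sum of the positive deficits of the unfinished nodes of a gadget. Recording a service reduces this sum by at least 5, unless all these deficits are below 5, in which case the sum is below $5(g-1)$. So the sum never exceeds $5g$. An unfinished node $A_{i+1}$ has been served at most $2c_i$ times, so its overlap is at most $10c_i+5g\le15c_i$.

Assume inductively that $n(A_i)\le c_i$ throughout. In a node $A_{i+1}$, the parts $Y_1,Y_2$ gain colors only while it is unfinished. By (W2) and (W3), such a color is at most $\max(21c_i,\ 2c_i+15c_i)$. With (W1), this gives $n(A_{i+1})\le c_{i+1}$. Equality holds once all plain points are colored.

**Runs.** A *run* of a color is a maximal interval of layers each containing a gadget with that color. We claim that $[i,j]$ is a run of at most $(j-i+1)c$ colors.

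Let $\gamma$ be the largest such color. It occurs on gadgets $(l,p_l)$ for $i\le l\le j$, with $p_i\le\dots\le p_j$. Suppose another such color $\beta$ occurs on none of these gadgets. Then $\beta$ occurs on a neighbor of each. That neighbor is not a barrier, since a barrier would exclude $\beta$ from the whole layer.

As $\beta$ is on no gadget of layer $i-1$, it occurs at some $(i+1,p)$ with $p<p_i$. In general, if $\beta$ occurs at $(l,p)$ with $p<p_l$, then it cannot occur on a neighbor of $(l,p_l)$ in layer $l-1$. So it occurs at some $(l+1,p')$ with $p'<p_l$. Thus $\beta$ reaches layer $j+1$, a contradiction. This proves the claim.

Consequently, at most $t^3c$ colors have a run of length at most $t$ through a given layer.

**The largest color.** Consider the moment when both barriers of a segment become fully colored. By rule 2, its gadgets have received at most $4z$ ticks, and hence at most $8z$ moves of Alice. Bob has moved in them only in reply to these, so they contain at most $16z$ colored points.

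The two layers adjacent to the middle layer therefore carry at most
$$2\cdot100^3c+16z/100\le z-c$$
colors. Every color in $\{1,\dots,z\}$ absent from these two layers occurs on both barriers. Such a color never appears on a neighbor of a middle-layer gadget. There are at least $c$ such colors, so middle-layer gadgets use only colors at most $z$ during this stage.

Colors above $z$ thus have runs of length at most 202. Each layer, including its barriers, carries at most $3z+202^3c$ colors. The neighbors of a point lie in three layers, so no color exceeds $9z+3\cdot202^3c<10^9c$. ∎

### 5.5 Second stage: control

To *raise* a copy of $B$ means to increase $n(B)$ from $x+y$ to $x+y+1$.

**Lemma 12.** After the first stage, Bob can raise copies of $B$ one at a time, in any order he chooses, while no other change of any $n(B)$ occurs.

*Proof.* To *disable* a lock, Bob fires its $Y_1$ and $Y_2$ within one burst, using $8k+4$ moves. A lock is *active* until he disables it or uses it in step 3 below.

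After every burst, Bob first spends free turns coloring all guards of all units that Alice touched in her reply. All bursts will have size $O(k)$. So a burst together with this tidying allows $O(k^2)$ ticks.

To raise a given copy of $B$, Bob does the following on his free turns.

1. While some active lock has at least $r/4$ colored clock points, disable one such lock.
2. Choose an untouched lock in the given copy. Color the guards of its clock and then the clock, one point per turn.
3. In one burst, apply Lemma 10(2) to this lock, and disable every other active lock with at least $r/2$ colored clock points.
4. Disable, one per burst, the active locks that Alice touched in her reply to step 3.

**The steps can be carried out.** A clock triggers at most $4k+2$ reflexes. So Alice needs at least $r/5$ ticks to color $r/4$ of its points. Each disabling allows only $O(k^2)$ new ticks, so step 1 ends within a time bounded in terms of the number of earlier moves.

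Step 2 allows at most $3r$ ticks. So at most 15 locks are disabled in step 3, and that burst has at most $2(80k+2)+16(8k+4)\le b_0$ moves. No burst occurs during step 2, so the reflex rule ensures $n(Y_1)=n(Y_2)=y-1$ in the chosen lock.

A unit with an uncolored guard has been touched in at most one reply to a burst. So a clock with an uncolored guard has $O(k^2)$ colored points, and Lemma 10 applies to every lock.

**Nothing else is raised.** We show that every active lock has $n(X_1),n(X_2)<x$.

Consider a copy of $T_{40k}$ in an active lock that Alice has not touched in a reply to step 3. When its guard is colored, it has at most $k+4(8k+4)<40k$ colored points. So it never reaches $40k+2$ colors.

An active lock that she does touch in a reply to step 3 had fewer than $r/2$ colored clock points before that reply. Step 4 disables it within $O(k^3)$ ticks, before either copy of $K_r$ is full. This proves the assertion about active locks.

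In a disabled lock, $Y_1$ and $Y_2$ gain no further colors. By Lemma 10, only the locks to which Bob applies Lemma 10(2) ever exceed $x+y$ colors, and they have exactly $x+y+1$. ∎

*Proof of Theorem 2.* We first show that raising all copies of $B$ in $A_i$, in a suitable order, increases $n(A_i)$ by $e_i=22^ig$. This is clear for $i=0$.

In $A_{i+1}$, each $X_j\cup Y_j$ carries exactly the colors $1,\dots,c_{i+1}$ after the first stage. Treat the parts in the order $X_1,X_2,Y_1,Y_2$. Then $X_1$ and $X_2$ gain the same $20e_i$ colors, $Y_1$ gains the next $e_i$, and $Y_2$ gains the $e_i$ after those. The total gain is $22e_i$, as claimed.

One raising adds at most one color to a gadget, and $e_m>10^9c$. So Bob can raise copies in any chosen gadget until it has exactly one color above $10^9c$. That color is the least one above $10^9c$ absent from the gadget's neighbors.

He does this for the layers $i=N,N-1,\dots,1$, and within each layer for $p=1,\dots,N$. The previously treated neighbors of $(i,p)$ are the gadgets $(i+1,p')$ with $p'<p$. By induction, $(i,p)$ receives the color
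$$10^9c+\min(p,\,N+1-i).$$
In particular, $(1,N)$ receives a color greater than $N$.

It remains to justify the supply of untouched summands. Each free turn of the first stage colors a barrier point or a plain point. Reflexes are no more numerous than ticks. Each raising takes time bounded in terms of the time already elapsed. So the length of the play is bounded independently of the number of summands in $S_j$ and $B$, as required. ∎
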